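\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prc}{\mathsf{Pr}_c}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
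\newcommand{\op}{\mathrm{op}}

\begin{document}

\begin{center}
\textbf{\LARGE Twisted quantum character stacks as bimodule traces}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For a finite group $D$ and a rigid balanced braided category $\Aa$ with $D$-action, Keller and M\"uller showed that factorisation homology over a punctured surface with $D$-bundle is the category of modules over an explicit algebra in $\Aa$. We give a short proof which uses no monadic reconstruction. The $n$ handles of the surface are treated as a single handle for $\Aa^{\boxtimes n}$. Excision then produces a bimodule trace, and the Yoneda lemma turns its universal property into the axioms of a module. The argument is uniform in the relative positions of the handles and does not need $\Aa$ to be abelian.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Keller and M\"uller~\cite{KM} on categorical factorisation homology for surfaces with principal bundles. For the trivial group it specialises to the computation for punctured surfaces due to Ben-Zvi, Brochier and Jordan~\cite{BZBJ}.

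Let $D$ be a finite group acting on a rigid balanced braided tensor category $\Aa$. Factorisation homology~\cite{AF} attaches a linear category to each oriented surface $\Sigma$ with a $D$-bundle $\varphi\colon\Sigma\to BD$. The motivating example is the action of Dynkin diagram automorphisms on $\mathsf{Rep}_q(G)$, for which one obtains a quantisation of the moduli stack of flat twisted $G$-bundles~\cite[Section 4]{KM}. A connected surface with boundary is a disk with $n$ handles. It is therefore described by a gluing pattern $P$, and the bundle by holonomies $d_1,\dots,d_n\in D$. These data define an algebra $a_P^{d_1,\dots,d_n}$ in $\Aa$, and \cite[Theorem 3.5]{KM} states, for abelian $\Aa$, that
\begin{equation}\label{eq:main}
\int_{(\Sigma,\varphi)}\Aa\;\cong\;a_P^{d_1,\dots,d_n}\text{-mod}_\Aa\ .
\end{equation}

The proof in \cite{KM} follows \cite[Theorem 5.14]{BZBJ}. After excision it draws on the reconstruction theory of \cite[Section 4]{BZBJ}: the Barr--Beck theorem for abelian module categories, the fact that the unit is a progenerator, the computation of its internal endomorphism algebra, and reconstruction for relative tensor products together with base change along dominant functors. The resulting algebra is then compared with $a_P^{d_1,\dots,d_n}$ according to the six relative positions of two handles. The recent extension to cp-rigid categories~\cite{MWY} also goes through monadic reconstruction. For ribbon categories without group action there is a second route, which first identifies factorisation homology with a skein category~\cite{Cooke} and then computes internal skein algebras~\cite{GJS,KKMP,JR}.

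\subparagraph{Summary of results and outline.}
We prove \eqref{eq:main} by writing down the objects of the left-hand side. An object of a compactly generated category is a left exact presheaf on its compact objects. A presheaf is a functor \emph{out of} the category, and excision describes precisely these functors. Unwinding the description gives an object $X\in\Aa$ with an action of $a_P^{d_1,\dots,d_n}$. No internal Hom has to be computed and no hypothesis of a monadicity theorem has to be checked.

In Section~\ref{sec:setup} we list the general facts that we use, recall the algebra, and apply excision. All identities between braids are reduced to the observation that points moving on distinct parallel lines cannot collide. In Section~\ref{sec:main} we determine the objects of a bimodule trace (Proposition~\ref{prop:trace}), using the Yoneda lemma and the zigzag identities, and deduce \eqref{eq:main} (Theorem~\ref{thm:main}). The proof works over any field and for categories that need not be abelian.

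\subparagraph{Relation to traces and centres.}
The decomposition of the surface is that of \cite{BZBJ}, with the twists of \cite{KM}. For the annulus, the description as a trace appears in \cite[Section 3.3]{KM}. For finite tensor categories, Proposition~\ref{prop:trace} is known: the trace is a twisted centre by Fuchs, Schaumann and Schweigert~\cite{FSS}, and Koppen~\cite{Koppen} identified the latter with modules over a twisted form of the central monad of Day and Street~\cite{DS}. Such modules are described by presheaves in \cite{KST}. Our first step is an elementary instance of the principle that colimits of presentable categories are limits along right adjoints~\cite[Section 5.5.3]{HTT}.

The closest work on general surfaces is that of Guu~\cite{Guu}, building on Kirillov and Tham~\cite{KT}. For a premodular category without group action, it describes the skein category of a punctured surface by objects with $n$ compatible half-braidings. Finally, our layered braids repackage the shuffle braidings of \cite{BZBJ}, in the spirit of the height orders of skein theory~\cite{Le}.

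What we add is the reduction of an arbitrary labelled gluing pattern to one trace over $\Aa^{\boxtimes n}$, together with a direct computation of that trace without finiteness assumptions. None of the above results on traces, centres or reconstruction is used.

\section{Setup}\label{sec:setup}

In this section we fix conventions and put both sides of \eqref{eq:main} into a convenient form.

\subsection{Review of categorical factorisation homology}

Fix a field $k$. Let $\Prc$ be the $(2,1)$-category of compactly generated presentable $k$-linear categories and cocontinuous functors preserving compact objects, with the Deligne--Kelly product $\boxtimes$. We write $\mathcal K_c$ for the compact objects of $\mathcal K\in\Prc$. We use three general facts. For the first two see \cite{Kelly} and \cite[Section 3]{BZBJ}, and for the third \cite[Proposition 3.7 and Lemma 3.18]{AF}.

\begin{itemize}
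\item[(F1)] Passing to compact objects identifies $\Prc$ with the $(2,1)$-category of small finitely cocomplete linear categories and right exact functors. The functor $K\mapsto\Hom(-,K)$ identifies $\mathcal K$ with the category of left exact linear functors $\mathcal K_c^{\op}\to\Vect$.

\item[(F2)] Let $\mathcal E$ be a small finitely cocomplete linear category. Right exact functors $(\Ma\boxtimes\Na)_c\to\mathcal E$ correspond to functors $\Phi\colon\Ma_c\times\Na_c\to\mathcal E$ which are linear and right exact in each variable. For a relative tensor product $\Ma\boxtimes_{\mathcal B}\Na$, the colimit of the bar construction, they correspond to such $\Phi$ together with a natural isomorphism $\Phi(m\triangleleft b,y)\cong\Phi(m,b\triangleright y)$ which is unital and multiplicative in $b\in\mathcal B_c$.

\item[(F3)] Factorisation homology is a symmetric monoidal functor on oriented surfaces with $D$-bundles. For a collar-gluing $\Sigma=\Sigma_-\cup_{\Sigma_0}\Sigma_+$ it satisfies excision:
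\[
\int_\Sigma\Aa\;\cong\;\int_{\Sigma_-}\Aa\ \underset{\int_{\Sigma_0}\Aa}{\boxtimes}\ \int_{\Sigma_+}\Aa\ .
\]
\end{itemize}
The correspondences in (F2) are the defining universal properties. They also apply to non-invertible natural transformations, since these are functors into the arrow category of $\mathcal E$.

Throughout, $\Aa\in\Prc$ is a balanced braided tensor category with braiding $\sigma$, on which $D$ acts by balanced braided autoequivalences $\vartheta(d)$. Thus $\Aa$ is the value on a disk with trivialised bundle, and the gauge transformation $d$ acts by $\vartheta(d)$. We assume that $\Aa$ is \emph{rigid}, i.e.\ that compact objects have left and right duals.

We often write tensor products by juxtaposition, and we suppress associators and the tensor structure of $\vartheta(d)$. The dual $V^\vee$ comes with $\ev\colon V^\vee V\to1$ and $\coev\colon1\to VV^\vee$. Since the unit is compact, so is every dualisable object. Hence $V\mapsto V^\vee$ is an anti-equivalence of $\Aa_c$. It satisfies $(VW)^\vee=W^\vee V^\vee$ and $(\sigma_{V,W})^\vee=\sigma_{V^\vee,W^\vee}$. On tuples in $\Aa_c^n$ all operations are taken componentwise, and we put $\Ca=\Aa^{\boxtimes n}$.

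\subsection{Layered braids}

We let the tensor product place disks in the plane from left to right, and we direct the vertical axis so that $\sigma_{X,Y}$ carries $X$ above $Y$. Suppose that the factors of a tensor product have been given distinct real numbers as \emph{heights}. A crossing $XY\to YX$ of two neighbours is \emph{layered} if it is $\sigma_{X,Y}$ when $X$ is higher than $Y$, and $\sigma_{Y,X}^{-1}$ when $X$ is lower. A \emph{layered braid} is a composite of layered crossings.

\begin{lemma}\label{lem:layered}
In a braided category there is exactly one layered braid between any two orderings of the factors.
\end{lemma}

\begin{proof}
Existence is clear. By the coherence theorem~\cite{JS}, a composite of crossings of $r$ factors depends only on the homotopy class of the corresponding motion of $r$ points in the plane. A layered braid is represented by a motion in which each point stays on the horizontal line at its height. The configurations with one point on each of these lines form a copy of $\R^r$, so any two such motions with the same endpoints are homotopic.
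\end{proof}

We also allow equal heights for factors which never cross, since these heights can be perturbed.

\subsection{The algebra of a labelled gluing pattern}

We recall the definitions of \cite[Sections 3.1 and 3.2]{KM}.

\begin{definition}
A \emph{$D$-labelled gluing pattern} consists of a bijection $P\colon\{1,1',\dots,n,n'\}\to\{1,\dots,2n\}$ with $P(i)<P(i')$ for all $i$, and elements $d_1,\dots,d_n\in D$.
\end{definition}

Given $d\in D$, abbreviate $V'=\vartheta(d^{-1})V$. The twisted form of Lyubashenko's coend~\cite{Lyu} is
\[
\Fa^d=\int^{V\in\Aa_c}V^\vee V'\ ,
\]
with structure maps $\iota_V$. Its unit is $\iota_1$, and its product is induced by
\begin{equation}\label{eq:coend}
V^\vee V'W^\vee W'\xrightarrow{\ \sigma_{V',W^\vee W'}\ }V^\vee W^\vee W'V'=(WV)^\vee(WV)'\xrightarrow{\ \iota_{WV}\ }\Fa^d\ .
\end{equation}

The algebra $a=a_P^{d_1,\dots,d_n}$ has underlying object $\Fa^{d_1}\otimes\dots\otimes\Fa^{d_n}$. Its product $m$ first sorts the factors of $a\otimes a$ using crossing morphisms $\Fa^{d_j}\Fa^{d_i}\to\Fa^{d_i}\Fa^{d_j}$ for $i<j$, and then multiplies in each $\Fa^{d_i}$. A crossing morphism moves the two strands $j,j'$ of $\Fa^{d_j}$ past the two strands $i,i'$ of $\Fa^{d_i}$, the unprimed strand being the dual one. For $P(i)<P(j)$ its four crossings are as follows:
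\begin{center}
\begin{tabular}{|l|c||c|c|c|c|}
\hline
handles & order under $P$ & $(j',i)$ & $(j,i)$ & $(j',i')$ & $(j,i')$\\ \hline
unlinked & $i<i'<j<j'$ & $\sigma$ & $\sigma$ & $\sigma$ & $\sigma$\\
linked & $i<j<i'<j'$ & $\sigma$ & $\sigma$ & $\sigma$ & $\sigma^{-1}$\\
nested & $i<j<j'<i'$ & $\sigma$ & $\sigma$ & $\sigma^{-1}$ & $\sigma^{-1}$\\ \hline
\end{tabular}
\end{center}
For $P(j)<P(i)$ one takes the inverse of the morphism with the roles of $i$ and $j$ exchanged. The entry in column $(p,q)$ is $\sigma$ exactly when $P(p)>P(q)$. So the definition says that \emph{every crossing morphism is layered when strand $p$ has height $P(p)$}.

\begin{remark}
The table transcribes the three braids drawn in \cite[Section 3.2]{KM}, with source and target in the order in which they enter the product there. Formula \eqref{eq:coend} is that of \cite[Example 3.2]{KM}. It agrees with the product inherited from the internal endomorphism algebra used in \cite{KM}, because that product is characterised by compatibility with evaluation and $\ev_{WV}\circ\sigma_{V,W^\vee W}=\ev_V\otimes\ev_W$.
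\end{remark}

We now treat all $n$ factors at once. For tuples $U,V\in\Aa_c^n$ put
\[
T(U,V)=U_1V_1'\,U_2V_2'\cdots U_nV_n'\ ,\qquad V_i'=\vartheta(d_i^{-1})V_i\ ,
\]
with $U_i$ at height $P(i)$ and $V_i'$ at height $P(i')$. Let
\[
J\colon T(U,V)\,T(\tilde U,\tilde V)\longrightarrow T(U\tilde U,V\tilde V)
\]
be the layered braid. Since $\otimes$ preserves colimits, $a=\int^{V\in\Aa_c^n}T(V^\vee,V)$. We denote the structure maps of this coend again by $\iota_V$.

\begin{lemma}\label{lem:product}
The unit of $a$ is $\iota_1$, and its product is given by
\[
m\circ(\iota_V\otimes\iota_W)=\iota_{VW}\circ T(\sigma_{V^\vee,W^\vee},\id)\circ J\ .
\]
\end{lemma}

\begin{proof}
The claim about the unit holds by definition. Raise the factors coming from $V$ by $\frac12$. Then every crossing in the definition of $m$ is layered, including those in \eqref{eq:coend}. So $m\circ(\iota_V\otimes\iota_W)$ is a layered braid into $T(V^\vee W^\vee,WV)$, followed by $\iota_{WV}$. As the functors $\vartheta(d_i^{-1})$ are braided, $T(\id,\sigma_{V,W})\circ J$ is also layered, and by Lemma~\ref{lem:layered} it is the same braid. Finally, dinaturality gives $\iota_{WV}\circ T(\id,\sigma_{V,W})=\iota_{VW}\circ T((\sigma_{V,W})^\vee,\id)$.
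\end{proof}

\subsection{Excision for a labelled gluing pattern}

Let $I_p=(p-\frac14,p+\frac14)$, $N_i=I_{P(i)}\cup I_{P(i')}$ and $N=\bigcup_iN_i$. Consider the open disks
\[
H_i=\big((-\infty,-1)\times\R\big)\cup\big((-\infty,1)\times N_i\big)\ ,\qquad
\Sigma_+=\big((-1,\infty)\times N\big)\cup\big((1,\infty)\times\R\big)\ .
\]
The surface of the pattern is obtained by gluing the handles $\Sigma_-=\bigsqcup_iH_i$ to $\Sigma_+$ along the $2n$ horizontal strips $\Sigma_0=(-1,1)\times N$. Its bundle is trivial on $\Sigma_\pm$. The transition function from $\Sigma_+$ to $H_i$ is $e$ on the strip at height $P(i)$ and $d_i$ on the strip at height $P(i')$.

The pattern \emph{corresponds} to $(\Sigma,\varphi)$ if this model is isomorphic to the interior of $\Sigma$ with its orientation and bundle. As in \cite{KM}, factorisation homology of a surface with boundary is that of its interior.

\begin{lemma}\label{lem:excision}
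If the pattern corresponds to $(\Sigma,\varphi)$, then $\int_{(\Sigma,\varphi)}\Aa\cong\Ca\boxtimes_{\Ca\boxtimes\Ca}\Aa$ for the actions
\[
c\triangleleft(U,V)=cUV\qquad\text{and}\qquad(U,V)\triangleright y=T(U,V)\otimes y\ .
\]
Their associativity constraints are $\sigma_{V,\tilde U}\colon cUV\tilde U\tilde V\to cU\tilde UV\tilde V$ and $J\otimes\id_y$, respectively.
\end{lemma}

\begin{proof}
We apply (F3), letting the first copy of $\Ca$ belong to the strips at the heights $P(i)$ and the second to those at the heights $P(i')$.

The inclusion of $r$ strips into $(-1,1)\times\R$ commutes with horizontal stacking, so it induces a tensor functor $\Aa^{\boxtimes r}\to\Aa$. If we place one disk in each strip, in any fixed order from left to right, this functor is the tensor product in that order. Its tensor structure slides disks along their strips and is therefore layered.

The inclusions $H_i\subset(-\infty,1)\times\R$ and $\Sigma_+\subset(-1,\infty)\times\R$ respect the collars. They induce equivalences on factorisation homology, being embeddings of a disk into a disk. Hence the values on $H_i$ and $\Sigma_+$ are the regular right and left $\Aa$-modules, restricted along the above tensor functors for $r=2$ and $r=2n$.

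It remains to include the bundle. We trivialise it on $\Sigma_0$ by restriction from the handles. The action on the handles is then untwisted, while the strip at height $P(i')$ enters $\Sigma_+$ through the gauge transformation $d_i^{-1}$, which acts by $\vartheta(d_i^{-1})$.
\end{proof}

\section{Factorisation homology as a bimodule trace}\label{sec:main}

In this section we compute the objects of a trace, without using the braiding, and then apply the result to surfaces.

\subsection{The objects of a trace}

Let $\Na\in\Prc$ be a $\Ca$-bimodule category. Equivalently, $\Na$ is a left module over $\Ca^{\rev}\boxtimes\Ca$ via $(U,V)\triangleright y=VyU$, where $\Ca^{\rev}$ carries the reversed tensor product. In this subsection juxtaposition also denotes the two actions, and their constraints are suppressed. The \emph{trace} of $\Na$ is
\[
\Tr(\Na)=\Ca\boxtimes_{\Ca^{\rev}\boxtimes\Ca}\Na\ ,
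\]
where $\Ca$ is the regular bimodule, $c\triangleleft(U,V)=UcV$.

\begin{proposition}\label{prop:trace}
The category $\Tr(\Na)$ is equivalent to the category of objects $X\in\Na$ with a family of morphisms $\rho_V\colon VXV^\vee\to X$, dinatural in $V\in\Aa_c^n$, such that
\begin{equation}\label{eq:rho}
\rho_1=\id\ ,\qquad\rho_{VW}=\rho_V\circ(V\rho_WV^\vee)\ .
\end{equation}
The morphisms are the morphisms of $\Na$ commuting with all $\rho_V$.
\end{proposition}

\begin{proof}
\emph{Step 1: the universal property.}
Apply (F1), and (F2) with $\mathcal E=\Vect^{\op}$.\footnote{To keep $\mathcal E$ small, bound the dimensions by an infinite cardinal. Any set of functors from a small category to $\Vect$ respects such a bound.} This identifies $\Tr(\Na)$ with the category of functors $\Phi\colon(\Aa_c^n\times\Na_c)^{\op}\to\Vect$, linear and left exact in each of the $n+1$ variables, together with natural isomorphisms $\beta^{U,V}_{c,y}\colon\Phi(UcV,y)\to\Phi(c,VyU)$ satisfying
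\begin{equation}\label{eq:beta}
\beta^{1,1}=\id\ ,\qquad
\beta^{\tilde UU,V\tilde V}_{c,y}=\beta^{U,V}_{c,\tilde Vy\tilde U}\circ\beta^{\tilde U,\tilde V}_{UcV,y}\ .
\end{equation}
By (F1), $\Phi(1,-)=\Hom(-,X)$ for an object $X\in\Na$. Use $\beta^{1,c}_{1,y}$ to identify $\Phi(c,y)$ with $\Hom(cy,X)$, so that $\beta^{1,c}_{1,y}=\id$. Then \eqref{eq:beta} gives, in turn,
\[
\beta^{U,V}_{c,y}=\beta^{U,cV}_{1,y}\ ,\qquad\beta^{1,V}_{c,y}=\id\ ,\qquad\beta^{U,cV}_{1,y}=\beta^{U,1}_{1,cVy}\ .
\]
Thus $\beta^{U,V}_{c,y}=\tau_{U,cVy}$ for a unique natural isomorphism
\[
\tau_{U,y}\colon\Hom(Uy,X)\longrightarrow\Hom(yU,X)\ .
\]
Conversely, any $X$ and $\tau$ define $\Phi$ and $\beta$ by these formulae, and \eqref{eq:beta} holds if and only if
\begin{equation}\label{eq:tau}
\tau_{1,y}=\id\ ,\qquad\tau_{\tilde UU,y}=\tau_{U,y\tilde U}\circ\tau_{\tilde U,Uy}\ .
\end{equation}
A transformation compatible with $\beta$ is likewise given by its component at $c=1$, a morphism in $\Na$ compatible with $\tau$. So $\Tr(\Na)$ is the category of pairs $(X,\tau)$ satisfying \eqref{eq:tau}. The source and target of $\tau$ send filtered colimits in $y$ to limits, so we may let $y$ range over all of $\Na$. From now on we omit the index $y$.

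\emph{Step 2: invertibility is automatic.}
Let $\tau$ be any natural transformation satisfying \eqref{eq:tau}. For $g\colon yU\to X$ put
\[
\kappa(g)=\tau_{U^\vee}\big(g\circ(\ev\,yU)\big)\circ(Uy\,\coev)\ \colon\ Uy\longrightarrow X\ .
\]
For $f\colon Uy\to X$ we find
\begin{align*}
\kappa(\tau_Uf)&=\tau_{UU^\vee}\big(f\circ(U\,\ev\,y)\big)\circ(Uy\,\coev)=f\circ(U\,\ev\,y)\circ(\coev\,Uy)=f\ ,\\
\tau_U(\kappa g)&=\tau_{U^\vee U}\big(g\circ(\ev\,yU)\big)\circ(y\,\coev\,U)=g\circ(yU\,\ev)\circ(y\,\coev\,U)=g\ .
\end{align*}
In each line, the first equality uses naturality in $y$ and \eqref{eq:tau}, the second uses naturality in the index and $\tau_1=\id$, and the third is a zigzag identity.

\emph{Step 3: the Yoneda lemma.}
Since duality is an anti-equivalence, it suffices to give $\tau$ on the tuples $V^\vee$. Write $\hat f\colon y\to VX$ for the transpose of $f\colon V^\vee y\to X$. The functor $y\mapsto\Hom(V^\vee y,X)$ is represented by $VX$. Hence a transformation $\tau_{V^\vee}$ natural in $y$ is the same as a morphism $\rho_V\colon VXV^\vee\to X$, via
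\begin{equation}\label{eq:yoneda}
\tau_{V^\vee}(f)=\rho_V\circ(\hat fV^\vee)\ .
\end{equation}
For $u\colon V\to W$, the transpose of $f\circ(u^\vee y)$ is $(uX)\circ\hat f$. So naturality in the index reads $\rho_W\circ(uXW^\vee)=\rho_V\circ(VXu^\vee)$, which is dinaturality. For $f\colon W^\vee V^\vee y\to X$ with transpose $\hat f\colon y\to VWX$, formula \eqref{eq:yoneda} gives
\begin{align*}
\tau_{(VW)^\vee}(f)&=\rho_{VW}\circ(\hat fW^\vee V^\vee)\ ,\\
\tau_{V^\vee}(\tau_{W^\vee}f)&=\rho_V\circ(V\rho_WV^\vee)\circ(\hat fW^\vee V^\vee)\ .
\end{align*}
As we may take $\hat f=\id$, conditions \eqref{eq:tau} and \eqref{eq:rho} are equivalent. In the same way, \eqref{eq:yoneda} shows that a morphism commutes with $\tau$ if and only if it commutes with $\rho$.
\end{proof}

\subsection{The value on punctured surfaces}

\begin{theorem}\label{thm:main}
Let $\Aa\in\Prc$ be a rigid balanced braided tensor category with $D$-action. Let $\Sigma$ be a connected oriented surface with non-empty boundary, $\varphi\colon\Sigma\to BD$ a principal $D$-bundle, and $(P,d_1,\dots,d_n)$ any corresponding $D$-labelled gluing pattern. Then
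\[
\int_{(\Sigma,\varphi)}\Aa\;\cong\;a_P^{d_1,\dots,d_n}\text{\rm -mod}_\Aa\ ,
\]
the category of left $a_P^{d_1,\dots,d_n}$-modules in $\Aa$.
\end{theorem}

\begin{proof}
We first straighten the handles. The identity functor with tensor structure $\sigma_{U,\tilde U}\colon U\tilde U\to\tilde UU$ is a tensor equivalence $\Ca^{\rev}\to\Ca$. Restrict both modules of Lemma~\ref{lem:excision} along the induced equivalence $\Ca^{\rev}\boxtimes\Ca\to\Ca\boxtimes\Ca$. This does not change their relative tensor product.

The constraint of the right module becomes $\sigma_{UV,\tilde U}\colon cUV\tilde U\tilde V\to c\tilde UUV\tilde V$. The isomorphisms $\sigma_{c,U}\colon cUV\to UcV$ identify this module with the regular bimodule. Indeed, the required identity is
\[
\sigma_{c,\tilde UU}\circ\sigma_{UV,\tilde U}=\sigma_{UcV,\tilde U}\circ\sigma_{c,U}\ \colon\ cUV\tilde U\tilde V\longrightarrow\tilde UUcV\tilde V\ ,
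\]
and both sides are layered for heights $\tilde U<U<c<V<\tilde V$. Therefore $\int_{(\Sigma,\varphi)}\Aa\cong\Tr(\Na)$, where $\Na$ is the category $\Aa$ on which $(U,V)$ acts by $T(U,V)\otimes-$, with constraint
\[
\mu=T(\sigma_{U,\tilde U},\id)\circ J\ \colon\ T(U,V)\,T(\tilde U,\tilde V)\longrightarrow T(\tilde UU,V\tilde V)\ .
\]

By Proposition~\ref{prop:trace}, an object of $\Tr(\Na)$ is an object $X\in\Aa$ with a dinatural family $\rho_V\colon T(V^\vee,V)\otimes X\to X$ satisfying \eqref{eq:rho}. A dinatural family is the same as a morphism $\rho\colon a\otimes X\to X$. With the constraint restored, \eqref{eq:rho} reads
\[
\rho_1=\id\ ,\qquad\rho_{VW}\circ(\mu\otimes\id_X)=\rho_V\circ(\id\otimes\rho_W)\ ,
\]
where $\mu$ is evaluated at $(V^\vee,V)$ and $(W^\vee,W)$. By Lemma~\ref{lem:product}, $\iota_{VW}\circ\mu=m\circ(\iota_V\otimes\iota_W)$. So these are the unit and associativity axioms of a left $a$-module, and the morphisms commuting with all $\rho_V$ are the module maps.
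\end{proof}

\begin{remark}
The proof in \cite{KM} also shows that the equivalence respects the right $\Aa$-actions, and the same holds here. Inserting a disk labelled $Z$ at the right end of $\Sigma_+$ acts by $y\mapsto y\otimes Z$. For compact $Z$, the action of $Z^\vee$ is right adjoint to that of $Z$, so it replaces $\Phi(c,y)$ by $\Phi(c,y\otimes Z)$. By $\Hom(y\otimes Z,X)=\Hom(y,X\otimes Z^\vee)$ and \eqref{eq:yoneda}, it therefore replaces $(X,\rho)$ by $(X\otimes Z^\vee,\rho\otimes\id)$. These identifications respect tensor products because adjunctions compose, and they extend to all of $\Aa$ by filtered colimits.

Moreover, $\Phi(1,-)=\Hom(-,X)$ says that the forgetful functor is right adjoint to the functor $\Aa\to\int_{(\Sigma,\varphi)}\Aa$ induced by $\Sigma_+\subset\Sigma$. The latter is thus the free module functor. In particular, the distinguished object, which is the image of $1$, corresponds to $a$.
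\end{remark}

\end{document}
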